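\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\ex}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The base of a symplectic degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A normal crossings degeneration of a symplectic manifold has an exploded limit whose base is the dual complex of the pieces. We prove that holomorphic curves control the topology of this base. If the manifold has a nonzero genus zero Gromov--Witten invariant through two points, then the base of every degeneration is simply connected and rationally acyclic. If the manifold is uniruled, the base has no homology in the top degree. This is a symplectic counterpart, with rational coefficients, of a theorem of de Fernex, Koll\'ar and Xu.

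Sections \ref{degenerations} and \ref{moduli} describe the degenerations and the moduli spaces that we use. In sections \ref{weights} and \ref{transfer}, virtual counts of tropical curves are assembled into a transfer map on the homology of the base. The main theorem is proved in section \ref{spheres}, and section \ref{genus} contains a version in every genus, analogous to Mumford's theorem on zero cycles.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n$. One way to count holomorphic curves in $X$ is to let $X$ break into pieces which meet with normal crossings. Parker introduced exploded fibrations in \cite{EF} so that such a limit becomes an ordinary member of a smooth family. The limit has a \emph{base} $B$, a polyhedral complex of dimension at most $n$. It has a vertex for each piece, an edge for each component of the intersection of two pieces, and so on. Holomorphic curves project to piecewise linear graphs in $B$, and the tropical gluing formula of \cite{gluing} is a sum over these graphs. This paper is about which bases a given manifold can have.

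The first example is a surface. Pinching a collection of disjoint circles gives a nodal surface, and $B$ is its dual graph. A surface of genus $g$ can have a base with $g$ independent loops, but the base of a sphere is always a tree.

For algebraic degenerations this pattern continues in all dimensions. Hodge theory embeds $H^j(B;\Q)$ into $H^j(X;\Q)$ and bounds its dimension by $h^{j,0}(X)$. Using the minimal model program, de Fernex, Koll\'ar and Xu \cite{dFKX} proved that $B$ is contractible when $X$ is rationally connected; see also \cite{BF} and \cite{Burke}. Symplectic degenerations are much less constrained. Tehrani, McLean and Zinger showed that the only obstruction to smoothing a normal crossings symplectic variety is topological \cite{TMZ}.

The second example shows that the Hodge theoretic argument does not carry over. Let $X$ be the product of a circle, with coordinate $z$, and a circle bundle over $\R^2/\mathbb Z^2$ with a connection form $\eta$ satisfying $d\eta=dx\wedge dy$. With the form $dx\wedge\eta+dy\wedge dz$, this is the Kodaira--Thurston manifold, and $(x,y)$ is a Lagrangian torus fibration. Cutting along a hexagonal tiling as in \cite{TZ} gives a degeneration whose base is a torus. The area form of this torus pulls back to the exact form $d\eta$. So the base can have cohomology which is invisible in $X$. In particular, knowing the cohomology of $X$ does not tell us that of $B$, even when $X=\C P^n$.

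\

Call $X$ \emph{uniruled} if it has a nonzero genus zero Gromov--Witten invariant in a nonzero class with one point insertion, and \emph{rationally connected} if it has one with two point insertions. Other insertions are allowed in both cases. The meaning of `degeneration' is fixed in Definition \ref{def degeneration}.

\begin{thm}\label{main}
Let $B$ be the base of a degeneration of $(X,\omega)$.
\begin{enumerate}
\item\label{rc} If $X$ is rationally connected, then $B$ is simply connected and $H_j(B;\Q)=0$ for all $j>0$. If also $n\leq 2$, then $B$ is contractible.
\item\label{ruled} Suppose that for some $m$ with $1\leq m\leq n$, a genus zero invariant
\[\langle \pt,[\omega]^m,a_2,\dotsc,a_r\rangle_{0,\beta}\]
of $X$ is nonzero. Then $H_j(B;L)=0$ for all $j>n-m$ and every local system $L$ of real vector spaces on $B$. In particular, $H_n(B;L)=0$ if $X$ is uniruled.
\end{enumerate}
\end{thm}

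The bound in part (\ref{ruled}) is sharp for all $m$ and $n$. Part (\ref{rc}) does not assume that $X$ is simply connected. Question 14 of \cite{survey} asks whether a rationally connected symplectic manifold must be simply connected. Our theorem shows that the dual complex of a multifold symplectic sum cannot supply the fundamental group of a counterexample.

Curves of higher genus also restrict the base, provided that they pass through enough points.

\begin{thm}\label{mumford}
If $X$ has a nonzero Gromov--Witten invariant of genus $g$ with at least $g+2$ point insertions, then the base of every degeneration of $X$ satisfies $H^j(B;\Q)=0$ for all even $j>0$.
\end{thm}

The proofs follow a model from the theory of algebraic cycles. A sphere through two points projects to a tree, and a tree contains a unique path between any two of its points. Letting one point move should therefore contract $B$. This is the decomposition of the diagonal of Bloch and Srinivas \cite{BS}, with trees in place of rational curves; Esnault \cite{Esnault} used that decomposition to control the bottom piece of the cohomology of a variety. Theorem \ref{mumford} is related in the same way to \cite{Mumford}.

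The difficulty is that the spheres depend on a point of $X$, and not only on its image in $B$. Applied directly, the argument shows only that the classes of $B$ vanish when pulled back to $X$, which is not enough by the second example. We instead assign a virtual weight to each tropical curve. We show that these weights are carried by a polyhedron which is finite over $B$, and that they are conserved when tropical curves collide. The resulting transfer map lives on $B$ itself. Conservation laws of this kind are familiar from the invariance of tropical curve counts in the plane \cite{GM}.

The analytic input is Parker's virtual fundamental class, which we quote in Theorem \ref{parker}. It is defined with real coefficients, so the method does not see torsion. For $n\geq3$ we do not prove that $B$ is contractible, and in this respect the result falls short of \cite{dFKX}.

\section{Degenerations}\label{degenerations}

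We use the foundations in \cite{EM}. There the exploded $\mathbb T$ fibrations of \cite{EF} are called exploded manifolds, and the base is called the tropical part.

An exploded manifold has charts $\R^d\times \mathbf T^l_P$, where $P\subset\R^l$ is an integral affine polytope. The coordinates $\tilde z_1,\dotsc,\tilde z_l$ take values in $\C^*\ex t^{\R}$, and their exponents define the projection to $P$. The base is obtained by gluing these polytopes. A real valued function on a chart depends on the coordinates of $\R^d$ and on the smooth parts of those monomials $\ex t^a\tilde z^\alpha$ whose exponent $a+\alpha\cdot x$ is nonnegative on $P$. The smooth part of such a monomial vanishes over the points of $P$ where this exponent is positive.

\begin{defn}\label{def degeneration}
A \emph{tamed family} is a family of connected, complete, basic exploded manifolds of dimension $2n$, parametrized by a connected exploded manifold, together with
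\begin{enumerate}
\item a family of $\bar\partial\log$ compatible almost complex structures, and
\item a closed two form $\omega$ on the total space which restricts to a taming form on each fiber,
\end{enumerate}
in the sense of \cite{compactness}. We require the base of each fiber to be compact and to admit an integral affine immersion into some $\R^M$.

A \emph{degeneration} of $(X,\omega)$ is a fiber $\ex B$ of a tamed family which also has $(X,\omega)$ as a fiber.
\end{defn}

For example, exploding a semistable K\"ahler degeneration gives a tamed family. The base of an exploded fiber is the dual complex of the central fiber, and it immerses into a simplex with one vertex for each component. Symplectic normal crossings degenerations lead to tamed families in the same way, after a deformation which makes the components orthogonal; see \cite{compactness} and \cite{survey}.

Let $\ex B$ be a degeneration with base $B$. The points of $\ex B$ over a point in an open $j$-cell of $B$ form a connected manifold. This manifold is a $(\C^*)^j$ bundle over a manifold of dimension $2n-2j$, and the kernel of the taming form contains the tangent spaces to the fibers $(\C^*)^j$. Therefore
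\begin{equation}\label{omega vanishes}
\omega^m=0\quad\text{over every open cell of dimension }j>n-m.
\end{equation}

We shall localize on the base using the following construction from \cite[Section 7]{vfc}.

\begin{defn}
For $p\in P$, let $P_p$ be the tangent cone of $P$ at $p$. The \emph{tropical completion} of $\R^d\times\mathbf T^l_P$ at $p$ is $\R^d\times \mathbf T^l_{P_p}$. We identify the points over $p$ with the points over the apex of $P_p$. A function, form or map is completed by restricting it to these points and then extending it to the completion. Completing all charts of an exploded manifold $\ex A$ at a point $p$ of its base gives an exploded manifold $\ex A^p$. For a chart modulo a finite group, we complete the chart and divide by the stabilizer of $p$.
\end{defn}

The base of $\ex A^p$ is the tangent cone at $p$ of the base of $\ex A$. The completion $\ex A^p$ is connected, because the set of points over $p$ is connected.

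\begin{lem}\label{completion}
Tropical completion has the following properties, both compatible with maps and forms.
\begin{enumerate}
\item\label{constant} If two points lie in the same open face of a polytope and have the same stabilizer, then the completions at these points are isomorphic.
\item\label{iterate} If $q$ is in the tangent cone at $p$, then completing at $p$ and then at $q$ has the same result as completing at $p+\epsilon q$ for small $\epsilon>0$.
\end{enumerate}
\end{lem}

\begin{proof}
In a chart, completion at $p$ replaces $P$ by $P_p$. It replaces a function by the one obtained by setting to zero the smooth parts of all monomials whose exponent is positive at $p$. The same rule applies to the coefficients of a form. It also applies to a map, because each exploded coordinate of a map is a monomial multiplied by a $\C^*$ valued function.

The cone $P_p$ and the set of monomials with positive exponent at $p$ depend only on the open face containing $p$. So for $p'$ in this face, multiplying the coordinates by $\ex t^{p'-p}$ identifies the two completions. Maps, and in particular transition maps, intertwine these multiplications. This proves (\ref{constant}).

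For (\ref{iterate}), note that $(P_p)_q=P_{p+\epsilon q}$. An affine function which is nonnegative on $P$ is positive at $p+\epsilon q$ exactly when it is positive at $p$, or vanishes at $p$ and increases along $q$. So both procedures set the same monomials to zero. Finally, for small $\epsilon$ the stabilizer of $p+\epsilon q$ is the stabilizer of $q$ in the stabilizer of $p$.
\end{proof}

\section{The moduli space of curves}\label{moduli}

Fix a degeneration $\ex B$, a genus $g$ and a real homology class $\beta$. Consider the moduli stack of stable holomorphic curves in $\ex B$ of genus $g$ and class $\beta$, with ends labeled $0,\dotsc,r$. As $B$ is compact, every end projects to a single point of $B$, and has an evaluation map $\ev_i$ to $\ex B$.

The moduli stack is presented by a Kuranishi category $\K$. Each chart of $\K$ is a family of curves in $\ex B$, parametrized by an exploded manifold modulo a finite group. It carries an obstruction bundle with a section whose zeros are the holomorphic curves. Completing all the charts at a point $p$ of the base of $\K$ gives a Kuranishi category $\K^p$.

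Throughout, Gromov--Witten invariants are those of \cite{vfc}. They equal the ordinary counts when the moduli space is cut out transversely. We need the following facts about them.

\begin{thm}[Parker]\label{parker}\
\begin{enumerate}
\item The Kuranishi category $\K$ exists, and can be chosen complete and oriented, with finitely many strata, so that $(\ev_0,\dotsc,\ev_r)$ is a submersion on each chart \cite{compactness,kuranishi,vfc}.

\item\label{push} Let $\mathcal L$ be any complete oriented Kuranishi category, with a submersion $\pi$ to a connected oriented exploded manifold $\ex A$. Let $\theta$ be a closed form on $\mathcal L$ whose degree is the virtual dimension of $\mathcal L$ minus $\dim \ex A$. Then integration along the virtual fibers defines a closed $0$-form on $\ex A$, that is, a real number $\pi_!\theta$. If $\ex A$ is complete with compact base, this number is the integral over $[\mathcal L]$ of the product of $\theta$ with the pullback of the point class \cite[Section 5]{vfc}.

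\item\label{sum} In the situation of (\ref{push}), each tropical completion $\mathcal L^p$ is complete and oriented. For every point $a$ in the base of $\ex A$,
\[\pi_!\theta=\sum_{p\mapsto a}\pi^p_!\,\theta^p .\]
The sum is over the points $p$ of the base of $\mathcal L$ which map to $a$, the map $\pi^p:\mathcal L^p\longrightarrow\ex A^a$ is the completion of $\pi$, and only finitely many terms are nonzero \cite[Section 7]{vfc}.

\item\label{invariance} De Rham cohomology and Gromov--Witten invariants are the same for all fibers of a tamed family \cite{derham,vfc,gluing}.
\end{enumerate}
\end{thm}

When the insertions extend to closed forms on the total space, as the powers of $\omega$ do, the invariance in (\ref{invariance}) says only that a closed $0$-form on this connected space is constant. This case is enough for $\C P^n$.

\

Write $T$ for the base of $\K$. It is glued from finitely many polytopes, possibly unbounded, modulo finite groups. Subdivide it so that stabilizers are constant on open cells. Then $T$ is a finite complex, and each closed cell is the image of a polyhedron in the base of a chart.

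A point $p\in T$ determines a \emph{tropical curve} $\gamma_p$, the base of any curve lying over $p$. After removing its ends, $\gamma_p$ is a compact connected metric graph with first Betti number at most $g$. It has marked vertices $x_0,\dotsc,x_r$ where the ends were attached, and a continuous map to $B$ which is affine on each edge.

On an open cell of $T$, the combinatorial type of $\gamma_p$ and the derivatives of its edges are constant. The lengths of the edges and the positions of the vertices are affine functions of $p$. On the boundary of the cell, the edges whose length has become zero are contracted. The map on bases induced by $\ev_i$ is
\[e_i:T\longrightarrow B,\qquad e_i(p)=\text{the image of }x_i\in\gamma_p.\]

\section{Weights of tropical curves}\label{weights}

Fix $k$ with $0\leq k\leq r$, and put
\[\ex A:=\ex B^{k+1},\qquad A:=B^{k+1},\qquad \pi:=(\ev_0,\dotsc,\ev_k),\qquad e:=(e_0,\dotsc,e_k).\]
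Let $\theta$ be a closed form on $\K$ of the degree required in Theorem \ref{parker} (\ref{push}), and put $N:=\pi_!\theta$. If $\theta$ is a product of forms pulled back by $\ev_{k+1},\dotsc,\ev_r$, then $N$ is a Gromov--Witten invariant with points inserted at the first $k+1$ ends.

\begin{defn}
The \emph{weight} of $p\in T$ is the real number $w(p):=\pi^p_!\,\theta^p$. A cell of $T$ is \emph{rigid} if $e$ is injective on it.
\end{defn}

\begin{lem}\label{rigid}
The weight is constant on each open cell of $T$, and vanishes on the open cells which are not rigid. For every $a\in A$,
\begin{equation}\label{total}
\sum_{e(p)=a}w(p)=N.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{completion} (\ref{constant}). Equation (\ref{total}) is Theorem \ref{parker} (\ref{sum}), which also says that this sum has finitely many nonzero terms. Suppose that $p$ lies in an open cell which is not rigid. As $e$ is affine on the cell, the cell contains a segment through $p$ on which $e$ is constant. The infinitely many points of this segment all have weight $w(p)$, so $w(p)=0$.
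\end{proof}

Let $S\subset T$ be the closure of the set where $w\neq0$. It is a finite union of closed rigid cells, and the faces of a rigid cell are rigid. Each of these cells is a closed polyhedron which embeds affinely in a cell of the compact complex $A$. So $S$ is a compact polyhedron, and $e:S\longrightarrow A$ has finite fibers.

Choose a triangulation of $A$ in which every closed cell of $A$, and the image of every closed cell of $S$, is a subcomplex.

\begin{defn}
A \emph{sheet} over a closed simplex $\tau$ is a map $s:\tau\longrightarrow S$ obtained by restricting $(e|_Q)^{-1}$, where $Q$ is a closed cell of $S$ with $\tau\subset e(Q)$.
\end{defn}

The restriction of a sheet to a face of $\tau$ is again a sheet.

\begin{lem}\label{sheets}
Let $a$ be an interior point of $\tau$. Then $s\mapsto s(a)$ is a bijection from the sheets over $\tau$ to the points of $S$ over $a$. The number $w(s):=w(s(a))$ does not depend on $a$.
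\end{lem}

\begin{proof}
Let $p\in S$ lie over $a$, and let $Q$ be the closed cell containing $p$ in its interior. The subcomplex $e(Q)$ contains $a$, so it contains $\tau$. This gives a sheet $s$ with $s(a)=p$. Any other closed cell which contains $p$ has $Q$ as a face, and so defines the same sheet. The subcomplex $e(\partial Q)$ does not contain $a$, so it misses the interior of $\tau$. Thus $s$ sends the interior of $\tau$ into the interior of $Q$, where $w$ is constant.
\end{proof}

The next lemma is the conservation of weight.

\begin{lem}\label{conservation}
Let $\rho$ be a face of $\tau$, and let $s'$ be a sheet over $\rho$. Then
\[w(s')=\sum_{s|_\rho=s'}w(s),\]
where the sum is over sheets $s$ over $\tau$.
\end{lem}

\begin{proof}
Choose interior points $a$ of $\rho$ and $a'$ of $\tau$, and put $p:=s'(a)$. The vector $v:=a'-a$ lies in the tangent cone of $A$ at $a$, which is the base of $\ex A^a$.

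Apply Theorem \ref{parker} (\ref{sum}) to the map $\pi^p:\K^p\longrightarrow\ex A^a$ and the form $\theta^p$, at the point $v$. The left hand side is $w(p)=w(s')$. On the right there is a term for each $q$ in the tangent cone of $T$ at $p$ which maps to $v$. By Lemma \ref{completion} (\ref{iterate}), this term is $w(p+\epsilon q)$ for small $\epsilon>0$. So
\[w(s')=\sum_{q\mapsto v}w(p+\epsilon q).\]

A term can be nonzero only if $q$ points into a cell of $S$. In that case $p+\epsilon q$ is a point of $S$ over $a+\epsilon v$, which is an interior point of $\tau$. By Lemma \ref{sheets}, the points $p+\epsilon q$ lie on a unique sheet $s$ over $\tau$, and letting $\epsilon\rightarrow 0$ gives $s(a)=p$. Conversely, a sheet $s$ over $\tau$ with $s(a)=p$ arises in this way from exactly one vector, namely $q=ds(v)$. Finally, Lemma \ref{sheets} applied to $\rho$ shows that $s(a)=p$ if and only if $s|_\rho=s'$.
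\end{proof}

The argument does not require $A$ to be a manifold, or all of its maximal cells to have the same dimension. It uses only that the completions $\ex A^a$ are connected.

\section{Transfer}\label{transfer}

\begin{prop}\label{transfer map}
For every local system $L$ of real vector spaces on $A$, there is a linear map
\[\tr:H_*(A;L)\longrightarrow H_*(S;e^*L)\]
so that $e_*\circ\tr$ is multiplication by $N$.
\end{prop}

\begin{proof}
Order the vertices of the triangulation. Each simplex is then a singular simplex of $A$, and each sheet is a singular simplex of $S$. The simplicial chains of $A$ are spanned by elements $\tau\otimes\ell$, where $\ell$ is a flat section of $L$ over $\tau$. As $e\circ s$ is the inclusion of $\tau$, we can regard $\ell$ as a flat section of $e^*L$ along any sheet $s$ over $\tau$. Define
\[\tr(\tau\otimes\ell):=\sum_{s\text{ over }\tau}w(s)\,s\otimes\ell .\]

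Let $\tau_i$ be the $i$th face of $\tau$. Grouping the sheets over $\tau$ by their restrictions to $\tau_i$, and using Lemma \ref{conservation}, gives
\begin{align*}
\partial\,\tr(\tau\otimes\ell)&=\sum_i(-1)^i\sum_{s\text{ over }\tau}w(s)\,s|_{\tau_i}\otimes\ell\\
&=\sum_i(-1)^i\sum_{s'\text{ over }\tau_i}w(s')\,s'\otimes\ell\ =\ \tr\,\partial(\tau\otimes\ell).
\end{align*}
So $\tr$ is a chain map. Equation (\ref{total}) and Lemma \ref{sheets} give $e_*\tr(\tau\otimes\ell)=N\,\tau\otimes\ell$.
\end{proof}

In particular, if $N\neq0$ then $e_*$ is surjective on homology with any such coefficients, and $e^*:H^*(A;\R)\longrightarrow H^*(S;\R)$ is injective.

\section{Holomorphic spheres}\label{spheres}

In this section $g=0$ and $r\geq1$, so each $\gamma_p$ is a tree. We take $k=0$, so that $A=B$ and $e=e_0$.

\begin{lem}\label{homotopy}
There is a homotopy $\sigma:S\times[0,1]\longrightarrow B$ from $e_0$ to $e_1$.
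\end{lem}

\begin{proof}
The tree $\gamma_p$ contains a unique arc from $x_0$ to $x_1$, which is a point if $x_0=x_1$. Parametrize it by $[0,1]$ at constant speed, and let $\sigma(p,\cdot)$ be its image in $B$.

It is enough to check continuity over each closed cell $Q$ of $S$. Over the interior of $Q$ the arc consists of a fixed sequence of edges. Their lengths and the positions of their endpoints extend continuously to $Q$, and their derivatives are constant. Over the boundary of $Q$, the arc consists of the same sequence with the edges of length zero omitted. So $\sigma$ is continuous wherever the total length is positive. Where the total length tends to zero, the bound on the derivatives shows that the paths converge uniformly to the constant path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with part (\ref{ruled}). By Theorem \ref{parker} (\ref{invariance}), there are closed forms $\alpha_2,\dotsc,\alpha_r$ on $\ex B$ so that
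\[\theta:=\ev_1^*\omega^m\wedge\ev_2^*\alpha_2\wedge\dotsb\wedge\ev_r^*\alpha_r\]
has $N=\pi_!\theta\neq0$.

Suppose that $e_1(p)$ lies in an open cell of $B$ of dimension greater than $n-m$. By (\ref{omega vanishes}), the form $\theta$ vanishes at every point of $\K$ over $p$. So $\theta^p=0$, and $w(p)=0$. Write $B^{(n-m)}$ for the union of the cells of $B$ of dimension at most $n-m$. This set is closed, so
\begin{equation}\label{skeleton}
e_1(S)\subset B^{(n-m)}.
\end{equation}

Parallel transport along the homotopy $\sigma$ gives an isomorphism $e_0^*L\cong e_1^*L$, under which $(e_0)_*$ and $(e_1)_*$ become the same map on homology. By (\ref{skeleton}), this map factors through $H_j(B^{(n-m)};L)$, which is zero for $j>n-m$. On the other hand, $(e_0)_*$ is surjective by Proposition \ref{transfer map}. Therefore $H_j(B;L)=0$ for $j>n-m$.

If $X$ is uniruled, we can add the insertion $[\omega]$ to a nonzero invariant. By the divisor axiom this multiplies it by $\omega(\beta)>0$, so the hypothesis holds with $m=1$. This proves part (\ref{ruled}).

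\

Now suppose that $X$ is rationally connected. The class $[\omega]^n$ is a nonzero multiple of the point class, so the above applies with $m=n$. In particular, $H_j(B;\Q)=0$ for $j>0$.

Let $\tilde B$ be the universal cover of $B$, and let $G$ be its deck group. Let $V\subset\tilde B$ be the discrete set of points over $B^{(0)}$. We first show that $G$ is finite. Take a simplex $\tilde\tau$ of $\tilde B$ over a simplex $\tau$ of $B$, and a sheet $s$ over $\tau$. The homotopy $(a,t)\mapsto\sigma(s(a),t)$ has a unique lift to $\tilde B$ which starts at $\tilde\tau$. By (\ref{skeleton}) the lift ends in $V$, and as $\tau$ is connected, it ends at a single point $v(\tilde\tau,s)\in V$. Define
\[f(\tilde\tau):=\sum_{s\text{ over }\tau}w(s)\,[v(\tilde\tau,s)]\in\R[V].\]

If $\tilde\rho$ is a face of $\tilde\tau$ lying over $\rho$, then $v(\tilde\rho,s|_\rho)=v(\tilde\tau,s)$. Lemma \ref{conservation} therefore gives $f(\tilde\rho)=f(\tilde\tau)$. Since $\tilde B$ is connected, $f(\tilde\tau)$ is a single element $f\in\R[V]$ which is independent of $\tilde\tau$. The construction is equivariant, so $f$ is invariant under $G$. It has finite support, and it is nonzero because its coefficients add up to $N$. As $G$ acts freely on $V$, it follows that $G$ is finite.

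We finish with an Euler characteristic argument, like the one Serre \cite{Serre} used for unirational varieties. Part (\ref{ruled}) with $L=\R[G]$ shows that the finite complex $\tilde B$ is acyclic over $\R$. So
\[1=\chi(\tilde B)=|G|\,\chi(B)=|G|,\]
and $B$ is simply connected.

If $n\leq 2$, then $B$ has dimension at most two, so $H_2(B;\mathbb Z)$ is free. It vanishes because it has rank zero. A simply connected complex with no reduced integral homology is contractible.
\end{proof}

\section{Curves of higher genus}\label{genus}

When $\gamma_p$ has loops, there is no canonical path between two of its points. The replacement for Lemma \ref{homotopy} is that the $k$th symmetric power of a graph has no new cohomology once $k$ exceeds its first Betti number. To use this we need a family of graphs over $S$.

\begin{lem}\label{universal}
There is a compact Hausdorff space $\Gamma$ with continuous maps
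\[S\xleftarrow{\ \phi\ }\Gamma\xrightarrow{\ u\ }B\]
and continuous sections $x_i$ of $\phi$, so that $u\circ x_i=e_i$, and each fiber of $\phi$ is a connected finite graph with first Betti number at most $g$.
\end{lem}

\begin{proof}
Over a closed cell $Q$ of $S$, the graphs $\gamma_p$ form a compact family $\Gamma_Q\longrightarrow Q$ with marked sections and a map to $B$. Take the disjoint union of these families. Identify two points if they lie over the same $p\in S$ and are related by an isometry of $\gamma_p$ which preserves the marked vertices and the map to $B$.

This equivalence relation is closed. Indeed, a sequence of such isometries has a subsequence with constant combinatorial type, and this subsequence converges to an isometry of the same kind between the limiting graphs. So the quotient $\Gamma$ is compact and Hausdorff, and the maps and sections descend to it. The fiber over $p$ is the quotient of $\gamma_p$ by a finite group, and taking such a quotient does not increase the first Betti number.
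\end{proof}

\begin{proof}[Proof of Theorem \ref{mumford}]
Take $k=g+1$. The hypothesis and Theorem \ref{parker} (\ref{invariance}) give a form $\theta$ with $N\neq0$, where any further point insertions are included in $\theta$. By Proposition \ref{transfer map}, the map $e^*:H^*(B^{k+1};\R)\longrightarrow H^*(S;\R)$ is injective.

We use sheaf cohomology with real coefficients. Let $\Gamma^k$ be the $k$-fold fiber product of $\Gamma$ over $S$, and let $W\subset\Gamma^k$ be the closed set where some coordinate lies on the section $x_0$. The symmetric group $\Sigma_k$ acts on the pair $(\Gamma^k,W)$ over $S$.

Over a point of $S$ with fiber $\gamma$, the cohomology of this pair is $H^1(\gamma)^{\otimes k}$, concentrated in degree $k$. The group $\Sigma_k$ permutes the factors with the Koszul sign. So the invariant part is $\bigwedge^kH^1(\gamma)$, which is zero because $k>g$. Taking invariants is exact over $\R$, so proper base change and the Leray spectral sequence give
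\begin{equation}\label{no invariants}
H^*(\Gamma^k,W)^{\Sigma_k}=0.
\end{equation}

Let $c\in H^j(B;\R)$, where $j>0$ is even. The section $x_0$ splits $H^*(\Gamma)$ as $H^*(S)\oplus H^*(\Gamma,x_0(S))$, and the class
\[\tilde c:=u^*c-\phi^*e_0^*c\]
lies in the second summand. The product of the $k$ pullbacks of $\tilde c$ to $\Gamma^k$ is a class in $H^{jk}(\Gamma^k,W)$. It is invariant under $\Sigma_k$ because $j$ is even, so it is zero by (\ref{no invariants}). Pulling back by $(x_1,\dotsc,x_k):S\longrightarrow\Gamma^k$ gives
\[\prod_{i=1}^k\left(e_i^*c-e_0^*c\right)=0.\]

Since $e^*$ is injective, the corresponding product vanishes in $H^*(B^{k+1};\R)$. Its restriction to $\{b\}\times B^k$, for any $b\in B$, is $c\times\dotsb\times c$. By the K\"unneth theorem, $c=0$.
\end{proof}

\section{Examples}

\subsection{Homogeneous spaces}
There is one line through two points of $\C P^n$, and it is cut out transversely. So every degeneration of $\C P^n$, algebraic or not, has a simply connected and rationally acyclic base. For $\C P^2$ the base is contractible, like the triangle drawn in the introduction to \cite{EF}.

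Part (\ref{rc}) of Theorem \ref{main} also applies to every flag manifold. Its genus zero moduli spaces are cut out transversely, and the quantum square of its point class is nonzero \cite{FW}. More generally, it applies whenever big quantum cohomology is generically semisimple, since the point class then cannot have square zero.

\subsection{Sharpness}
Let $X$ be the product of $\C P^m$ with $n-m$ two dimensional tori. The spheres through a given point stay in one copy of $\C P^m$, so $\langle\pt,[\omega]^m\rangle\neq0$ in the class of a line. Degenerate each torus to a cycle of three spheres. The base of the resulting degeneration of $X$ is a torus of dimension $n-m$. So the range $j>n-m$ in Theorem \ref{main} cannot be enlarged.

\subsection{Vanishing of invariants}
Read backwards, Theorems \ref{main} and \ref{mumford} deduce the vanishing of Gromov--Witten invariants from the pattern in which pieces are glued, with no information about the pieces themselves. A smoothing whose base has nonzero rational homology in degree $n$ is never uniruled. A smoothing whose base has a nontrivial fundamental group, or any nonzero reduced rational homology, is never rationally connected. If the base has nonzero rational cohomology in a positive even degree, then for every $g$, all genus $g$ invariants with more than $g+1$ point insertions vanish.

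\subsection{Torsion}
If $N=1$ and the weights are integers, the proof of Theorem \ref{main} works over $\mathbb Z$ and shows that $B$ is contractible. The weights may fail to be integers even for lines in $\C P^n$, because components of the limiting curves can be multiply covered. An integer valued virtual count satisfying Lemmas \ref{rigid} and \ref{conservation} would prove the following statement, which we leave open.

\begin{conj}
The base of every degeneration of $\C P^n$ is contractible.
\end{conj}

\end{document}
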